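\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[initials]{amsrefs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\de}{\partial}
\newcommand{\h}{\mathsf{h}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
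\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Heat and entropy flows in Carnot groups: a short proof]{A short proof of the identification of heat and entropy flows in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of L.~Ambrosio and G.~Stefani that, in any Carnot group, the sub-elliptic heat flow is the unique Wasserstein gradient flow of the entropy starting from a given measure with finite entropy and finite second moment. Beyond basic facts on the group and on the Wasserstein distance, the proof uses only Gaussian bounds for the heat kernel, with arbitrary constants.
\end{abstract}

\maketitle

\section{Introduction}

The discovery in~\cites{JKO98,O01} that diffusion is a steepest descent in the space of probability measures has grown into a general theory, for which we refer to~\cites{AGS08,AGS14}. Its model case is the heat equation $\de_t\rho_t=\Delta\rho_t$ in~$\R^n$. The mass $\mu_t=\rho_t\leb^n$ moves with velocity $-\nabla\log\rho_t$, and three quantities agree along the motion: the squared speed $|\dot\mu_t|^2$ for the Wasserstein distance~$\W$, the rate of decrease of the entropy $\ent(\mu_t)=\int\rho_t\log\rho_t\,dx$, and the squared descending slope $|\D^-\ent|^2(\mu_t)$. Their common value is the \emph{Fisher information} $\F(\mu_t)=\int|\nabla\rho_t|^2/\rho_t\,dx$. This yields the \emph{energy dissipation inequality}
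\begin{equation}\label{eq:EDI_intro}\tag{\textbf{EDI}}
\ent(\mu_t)+\frac12\int_s^t|\dot\mu_r|^2\,dr+\frac12\int_s^t|\D^-\ent|^2(\mu_r)\,dr\le\ent(\mu_s),
\end{equation}
which serves as the definition of a gradient flow of the entropy in a metric measure space.

Under a lower bound on the Ricci curvature, the heat flow is the only curve satisfying~\eqref{eq:EDI_intro} with a given initial datum. See~\cite{E10} for Riemannian manifolds, \cite{GKO13} for Alexandrov spaces and~\cites{G10,AGS14} for $CD(K,\infty)$ spaces. Non-commutative Carnot groups satisfy no such bound~\cites{J09,AS20}. The two flows were nevertheless identified in the Heisenberg groups by Juillet~\cite{J14}, and in all Carnot groups by Ambrosio and Stefani~\cite{AS20}.

The proof in~\cite{AS20} approximates the group by Riemannian manifolds. The slope of the entropy is computed from the HWI inequality on these manifolds and from heat kernel bounds with almost optimal exponents. Absolutely continuous curves of measures are described by horizontal velocity fields, with the help of the superposition principle. A chain rule for the entropy is then obtained by mollifying in time and in space and by passing to the limit in the scalar product of the velocity with the logarithmic gradient of the density.

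The purpose of this note is to prove the same theorem without these steps. We replace them with a single elementary estimate (Lemma~\ref{lem:linear}): if a smooth function~$\phi$, bounded from above, satisfies
\begin{equation}\label{eq:one_sided_intro}
\phi(x)-\phi(y)\le g(x)\,\dd(x,y)+C\,\dd(x,y)^2\qquad\text{with } g\in L^2(\mu),
\end{equation}
then the descending slope of $\nu\mapsto\int\phi\,d\nu$ at~$\mu$ is at most $\|\nabla\phi\|_{L^2(\mu)}$. We use it twice.

First, the logarithm of the heat kernel satisfies~\eqref{eq:one_sided_intro}, and Jensen's inequality passes this property on to $\log\rho_t$. Since the entropy lies above its tangent functional, we get $|\D^-\ent|^2\le\F$ along the heat flow.

Second, we regularize the entropy rather than the curve. The regularized functionals are $\W$-Lipschitz, so they need no chain rule, and the same estimate bounds their slope by $\sqrt\F$ up to a small error. Hence the entropy cannot decrease along any curve by more than $\frac12\int(|\dot\mu_t|^2+\F(\mu_t))\,dt$. The average of two different gradient flows with the same initial datum would violate this bound, which proves uniqueness.

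Several ideas are borrowed. The averaging argument is due to Gigli~\cite{G10}, and it appears with the Fisher information in place of the slope, for bounded densities, in~\cite{AES16}*{Section~8}. The slope of the entropy is estimated through the tangent functional, for special Lipschitz densities, in~\cite{GKO13} and~\cite{AGS14}*{Section~7}. The use of left convolution, which increases neither the speed nor the Fisher information, comes from~\cite{AS20} and was developed for metric measure groups in~\cite{S22}. Lemma~\ref{lem:fisher_le_slope} and Proposition~\ref{prop:heat} are known, and we include short proofs along standard lines. What we add is the estimate~\eqref{eq:one_sided_intro} for heat flows and the regularization in Proposition~\ref{prop:upper_gradient}. We do not address the question, raised in~\cite{AS20}, whether $|\D^-\ent|^2=\F$ at every measure of finite entropy.

Section~\ref{sec:preliminaries} fixes the notation and ends with the statement of the result, Theorem~\ref{th:main}. Section~\ref{sec:slope} contains the estimates that do not involve the heat equation. The two implications of the theorem are proved in Section~\ref{sec:proof}.

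\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Curves, slopes and gradient flows}

A curve $\gamma\colon[a,b]\to X$ in a metric space $(X,\dd)$ is \emph{absolutely continuous} if $\dd(\gamma_s,\gamma_t)\le\int_s^tf(r)\,dr$ for some $f\in L^1(a,b)$ and all $s<t$. In this case the \emph{metric derivative} $|\dot\gamma_t|=\lim_{s\to t}\dd(\gamma_s,\gamma_t)/|s-t|$ exists for a.e.~$t$ and is the smallest admissible~$f$, see~\cite{AGS08}*{Theorem~1.1.2}. For $E\colon X\to\R\cup\{+\infty\}$ and $x\in\dom(E)=\{E<+\infty\}$, the \emph{descending slope} is
\[
|\D^-E|(x)=\limsup_{y\to x}\frac{[E(x)-E(y)]^+}{\dd(x,y)}.
\]

\begin{definition}[Gradient flow]\label{def:GF}
A \emph{gradient flow} of~$E$ starting from $\gamma_0\in\dom(E)$ is a locally absolutely continuous curve $\gamma\colon[0,+\infty)\to X$ such that
\[
E(\gamma_t)+\frac12\int_s^t|\dot\gamma_r|^2\,dr+\frac12\int_s^t|\D^-E|^2(\gamma_r)\,dr\le E(\gamma_s)
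\qquad\text{whenever }0\le s\le t.
\]
\end{definition}

\subsection{Carnot groups}

Let $\G$ be a Carnot group, identified with $\R^n$ by exponential coordinates. We write $\delta_\lambda$ for its dilations, $Q$ for its homogeneous dimension and $l_z(x)=zx$ for the left translations. The facts recalled here can be found in~\cite{BLU07}.

Fix an orthonormal basis $X_1,\dots,X_m$ of the first layer of the Lie algebra of left-invariant vector fields. The Lebesgue measure $\leb^n$ is left- and right-invariant, and each $X_i$ is divergence-free. For a \emph{horizontal} vector field $V=\sum_iV_iX_i$ we thus have $\diverg V=\sum_iX_iV_i$, and we set $|V|^2=\sum_iV_i^2$. The symbols $\nabla f=\sum_i(X_if)X_i$ and $\Delta f=\sum_iX_i^2f$ denote the horizontal gradient and the sub-Laplacian.

The Carnot--Carath\'eodory distance $\dd(x,y)$ is the minimal length of a horizontal curve from $x$ to~$y$. It is left-invariant and induces the Euclidean topology. The closed balls $B(x,r)$ are compact, and their volume is a constant multiple of~$r^Q$. For $x\in\G$ we put $|x|=\dd(0,x)$, so that $|xy|\le|x|+|y|$. Integration along a shortest curve gives, for smooth~$f$,
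\begin{equation}\label{eq:mean_value}
|f(x)-f(y)|\le\dd(x,y)\sup_{B(x,\dd(x,y))}|\nabla f|.
\end{equation}
Choose $\chi\in C_c^\infty(\G;[0,1])$ equal to~$1$ near the origin, and let $\chi_k=\chi\circ\delta_{1/k}$. For some constant~$C_0$,
\begin{equation}\label{eq:cutoff}
\chi_k\to1\ \text{pointwise},\qquad|\nabla\chi_k|\le C_0/k,\qquad|\Delta\chi_k|\le C_0/k^2.
\end{equation}

\subsection{Wasserstein space and entropy}

Let $\prob_2(\G)$ be the set of Borel probability measures with $\int|x|^2\,d\mu<+\infty$. The \emph{Wasserstein distance} is defined by $\W(\mu,\nu)^2=\min_\pi\int\dd(x,y)^2\,d\pi$, where $\pi$ ranges over the couplings of $\mu$ and~$\nu$. Since a mixture of couplings is a coupling of the mixtures, $\W^2$ is jointly convex.

The \emph{entropy} of $\mu\in\prob_2(\G)$ is $\ent(\mu)=\int\rho\log\rho\,dx$ if $\mu=\rho\leb^n$, and $+\infty$ if $\mu$ has no density. The negative part of the integrand is integrable, because $-\rho\log\rho\le|x|\rho+e^{-|x|}$. The entropy is strictly convex on its domain.

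We shall truncate the logarithm as follows. For $k\ge2$ and $r\ge0$, let
\[
\ell_k(r)=\log\frac{1+kr}{k+r},\qquad H_k(r)=\int_0^r\ell_k(s)\,ds.
\]
Since $\ell_k'(r)=(k^2-1)/((1+kr)(k+r))$, the function $H_k$ is smooth and convex, and
\begin{equation}\label{eq:truncation}
|\ell_k|\le\log k,\qquad0\le r\ell_k'(r)\le1,\qquad\lim_{k\to\infty}r\ell_k'(r)=1\quad(r>0).
\end{equation}
As $\ell_k(1)=0$, we also have $|\ell_k(r)|\le|\log r|$. Hence $|H_k(r)|\le r(1+|\log r|)$ and $H_k(r)\to r\log r-r$. By dominated convergence,
\begin{equation}\label{eq:ent_limit}
\lim_{k\to\infty}\int\chi_kH_k(\rho)\,dx=\ent(\mu)-1\qquad\text{for }\mu=\rho\leb^n\in\dom(\ent).
\end{equation}

\subsection{The heat equation}

By a \emph{solution of the sub-elliptic heat equation with initial datum} $u_0\in L^1(\G)$ we mean a solution of $\de_tu_t=\Delta u_t$ in $(0,+\infty)\times\G$ such that $\|u_t\|_{L^1}$ is bounded for bounded~$t$ and $u_t\to u_0$ in $L^1(\G)$ as $t\to0$. We take solutions to be smooth, which is no restriction by H\"ormander's theorem. The following classical result is taken from~\cite{VSC92}*{Chapter~IV}.

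\begin{theorem}[Heat kernel]\label{th:kernel}
The operator $\de_t-\Delta$ has a fundamental solution $\h_t(x)$ which is smooth for $t>0$ and has integral~$1$ in~$x$. For every $j\ge0$ there are $c,C>0$ such that, for all $t>0$, $x\in\G$ and $i_1,\dots,i_j\in\{1,\dots,m\}$,
\[
\h_t(x)\ge c\,t^{-Q/2}e^{-C|x|^2/t},\qquad
|X_{i_1}\cdots X_{i_j}\h_t(x)|\le C\,t^{-(Q+j)/2}e^{-c|x|^2/t}.
\]
\end{theorem}

If $\mu_0=\rho_0\leb^n\in\prob_2(\G)$, then a solution with initial datum $\rho_0$ is given by
\begin{equation}\label{eq:convolution}
\rho_t(x)=\int\h_t(z^{-1}x)\,d\mu_0(z).
\end{equation}
For $t>0$ it is a positive and bounded probability density. The measure $\mu_t=\rho_t\leb^n$ is the image of $\mu_0\otimes\h_t\leb^n$ under $(z,y)\mapsto zy$. Therefore $\mu_t\in\prob_2(\G)$, its entropy is finite, and
\begin{equation}\label{eq:continuity_at_0}
\W(\mu_0,\mu_t)^2\le\int|y|^2\h_t(y)\,dy\le Ct.
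\end{equation}

Let now $u$ be any solution. Let $H$ be smooth, convex and Lipschitz on an interval containing $0$ and the values of~$u$, with $H(0)=0$. We multiply the identity $\de_tH(u)+H''(u)|\nabla u|^2=\Delta H(u)$ by $\chi_k$, integrate, and move $\Delta$ onto~$\chi_k$. This gives
\begin{multline}\label{eq:local_dissipation}
\int\chi_kH(u_t)\,dx+\int_s^t\!\!\int\chi_kH''(u_r)|\nabla u_r|^2\,dx\,dr\\
\le\int\chi_kH(u_s)\,dx+\frac{C_0\Lip(H)}{k^2}\int_s^t\|u_r\|_{L^1}\,dr
\end{multline}
for $0<s<t$, and then for $s=0$ by passing to the limit. If $u_0=0$, we can take $s=0$ and $H(r)=\sqrt{1+r^2}-1$, and let $k\to\infty$ to get $u=0$. Thus~\eqref{eq:convolution} is the only solution with initial datum~$\rho_0$.

\subsection{Main result}

The statement below is~\cite{AS20}*{Theorem~2.4}.

\begin{theorem}\label{th:main}
Let $\G$ be a Carnot group and let $\mu_0=\rho_0\leb^n\in\prob_2(\G)$ have finite entropy. A curve $(\mu_t)_{t\ge0}$ is a gradient flow of $\ent$ in $(\prob_2(\G),\W)$ starting from~$\mu_0$ if and only if $\mu_t=\rho_t\leb^n$ for all $t\ge0$, where $(\rho_t)_{t\ge0}$ solves the sub-elliptic heat equation with initial datum~$\rho_0$.
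\end{theorem}

\section{Fisher information and slope of the entropy}
\label{sec:slope}

\subsection{The Fisher information}

We define the \emph{Fisher information} of $\mu\in\prob_2(\G)$ by duality:
\begin{equation}\label{eq:fisher}
\F(\mu)=\sup_V\int\big(2\diverg V-|V|^2\big)\,d\mu\in[0,+\infty],
\end{equation}
where $V$ ranges over the smooth horizontal vector fields with compact support. Being a supremum of continuous affine functionals, $\F$ is convex and lower semicontinuous. It is invariant under left translations of~$\mu$, because the fields $X_i$ are left-invariant. If $\rho$ is smooth, then
\begin{equation}\label{eq:fisher_smooth}
\F(\rho\leb^n)=\int_{\{\rho>0\}}\frac{|\nabla\rho|^2}{\rho}\,dx.
\end{equation}
Indeed, the integral in~\eqref{eq:fisher} equals $\int(-2\langle\nabla\rho,V\rangle-\rho|V|^2)\,dx$, and $\nabla\rho=0$ on $\{\rho=0\}$. This gives one inequality. For the other, take $V=-\zeta\nabla\rho/\rho$ with cut-off functions $\zeta\in C_c^\infty(\{\rho>0\};[0,1])$ increasing to~$1$.

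The next lemma is the usual first variation of the entropy, as in~\cite{E10}*{Lemma~4.2} and~\cite{AS20}*{Section~3}.

\begin{lemma}\label{lem:fisher_le_slope}
If $\mu\in\dom(\ent)$, then $\F(\mu)\le|\D^-\ent|^2(\mu)$.
\end{lemma}

\begin{proof}
We may assume that the slope is finite. Let $V$ be as in~\eqref{eq:fisher}, let $\Phi_s$ be its flow, and put $\nu_s=(\Phi_s)_\#\mu$. As $s\downarrow0$ we have, uniformly in~$x$,
\[
\log\det D\Phi_s(x)=s\diverg V(x)+o(s),\qquad\dd(x,\Phi_s(x))\le s|V(x)|+o(s).
\]
Hence $\W(\mu,\nu_s)\le s\|V\|_{L^2(\mu)}+o(s)$ and, by a change of variables,
\[
\ent(\mu)-\ent(\nu_s)=\int\log\det D\Phi_s\,d\mu=s\int\diverg V\,d\mu+o(s).
\]
It follows that $2\int\diverg V\,d\mu\le2|\D^-\ent|(\mu)\,\|V\|_{L^2(\mu)}\le|\D^-\ent|^2(\mu)+\|V\|_{L^2(\mu)}^2$.
\end{proof}

\subsection{The slope of a linear functional}

All our upper bounds on slopes come from the following estimate.

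\begin{lemma}\label{lem:linear}
Let $\mu\in\prob_2(\G)$ and let $\phi\in C^\infty(\G)$ be bounded from above. Assume that there are $C\ge0$ and $g\colon\G\to[0,+\infty]$ in $L^2(\mu)$ such that
\begin{equation}\label{eq:one_sided}
\phi(x)-\phi(y)\le g(x)\,\dd(x,y)+C\,\dd(x,y)^2\qquad\text{for all }x\ne y.
\end{equation}
Then $\phi\in L^1(\nu)$ for every $\nu\in\prob_2(\G)$, and
\[
\int\phi\,d\mu-\int\phi\,d\nu\le\big(\|\nabla\phi\|_{L^2(\mu)}+o(1)\big)\,\W(\mu,\nu)\qquad\text{as }\W(\mu,\nu)\to0.
\]
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:one_sided} at one point $x$ with $g(x)<+\infty$ shows that $\phi^-$ grows at most quadratically, which gives the integrability. For integers $j>C$, consider the lower semicontinuous functions
\[
g_j(x)=\sup_{y\ne x}\left[\frac{\phi(x)-\phi(y)}{\dd(x,y)}-j\,\dd(x,y)\right]^+.
\]
They decrease with~$j$. By~\eqref{eq:one_sided}, $g_j\le g$, and only the points $y$ with $\dd(x,y)\le g(x)/(j-C)$ contribute to the supremum. So~\eqref{eq:mean_value} gives $\lim_jg_j\le|\nabla\phi|$ on $\{g<+\infty\}$, and $\lim_j\|g_j\|_{L^2(\mu)}\le\|\nabla\phi\|_{L^2(\mu)}$ by dominated convergence. Integrating $\phi(x)-\phi(y)\le g_j(x)\dd(x,y)+j\,\dd(x,y)^2$ against an optimal coupling, we find
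\[
\int\phi\,d\mu-\int\phi\,d\nu\le\|g_j\|_{L^2(\mu)}\W(\mu,\nu)+j\,\W(\mu,\nu)^2.
\]
Divide by $\W(\mu,\nu)$, let $\nu\to\mu$, and then let $j\to\infty$.
\end{proof}

\subsection{The entropy along an arbitrary curve}

The next result takes the place of the chain rule.

\begin{proposition}\label{prop:upper_gradient}
Let $(\mu_t)_{t\in[0,T]}$ be an absolutely continuous curve in $\prob_2(\G)$ whose endpoints have finite entropy. Then
\[
\ent(\mu_0)-\ent(\mu_T)\le\mathcal A_T(\mu):=\frac12\int_0^T\big(|\dot\mu_t|^2+\F(\mu_t)\big)\,dt.
\]
\end{proposition}

\begin{proof}
Assume that $\mathcal A_T(\mu)<+\infty$. Fix $k\ge2$ and a probability density $\eta\in C_c^\infty(\G)$. For $\nu\in\prob_2(\G)$, the mixture of left translates
\[
\eta\star\nu=\int(l_z)_\#\nu\;\eta(z)\,dz\in\prob_2(\G)
\]
has the smooth density $u_\nu(x)=\int\eta(xy^{-1})\,d\nu(y)$. Since $\W^2$ and $\F$ are convex and left-invariant,
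\begin{equation}\label{eq:contraction}
\W(\eta\star\nu,\eta\star\nu')\le\W(\nu,\nu'),\qquad\F(\eta\star\nu)\le\F(\nu).
\end{equation}
Define the regularized entropy
\[
E(\nu)=\int\chi_kH_k(u_\nu)\,dx,\qquad\nu\in\prob_2(\G).
\]

\emph{Step 1: $E$ is Lipschitz.} For $x\in\supp\chi_k$, the functions $y\mapsto\eta(xy^{-1})$ are supported in a fixed compact set and have uniformly bounded horizontal gradients. By~\eqref{eq:mean_value} they have a common Lipschitz constant~$L$. Thus $|u_\nu-u_{\nu'}|\le L\,\W(\nu,\nu')$ on $\supp\chi_k$. As $H_k$ is Lipschitz, so is~$E$.

\emph{Step 2: the slope of~$E$.} Fix $\nu$ and let $\phi=\chi_k\ell_k(u_\nu)\in C_c^\infty(\G)$. By the convexity of~$H_k$,
\[
E(\nu)-E(\nu')\le\int\phi\,d(\eta\star\nu)-\int\phi\,d(\eta\star\nu').
\]
By~\eqref{eq:cutoff} and~\eqref{eq:truncation}, we have $|\nabla\phi|\le|\nabla u_\nu|/u_\nu+\varepsilon_k$ on $\{u_\nu>0\}$, where $\varepsilon_k=C_0k^{-1}\log k$. Since $\phi$ is Lipschitz, Lemma~\ref{lem:linear} applies at $\eta\star\nu$ with a constant~$g$. Together with~\eqref{eq:fisher_smooth} and~\eqref{eq:contraction}, it gives
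\[
|\D^-E|(\nu)\le\|\nabla\phi\|_{L^2(\eta\star\nu)}\le\sqrt{\F(\nu)}+\varepsilon_k.
\]

\emph{Step 3: conclusion.} By Step~1, $t\mapsto E(\mu_t)$ is absolutely continuous. By the definition of the slope, $-\frac{d}{dt}E(\mu_t)\le|\D^-E|(\mu_t)\,|\dot\mu_t|$ for a.e.~$t$. Step~2 and Young's inequality then yield
\[
E(\mu_0)-E(\mu_T)\le\mathcal A_T(\mu)+\varepsilon_k\int_0^T|\dot\mu_t|\,dt.
\]
The right-hand side does not depend on~$\eta$. For $t\in\{0,T\}$ write $\mu_t=\rho_t\leb^n$. As the support of $\eta$ shrinks to the origin, $u_{\mu_t}\to\rho_t$ in $L^1(\G)$, so that $E(\mu_t)\to\int\chi_kH_k(\rho_t)\,dx$. It remains to let $k\to\infty$ and use~\eqref{eq:ent_limit}.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

In this section $\mu_0=\rho_0\leb^n\in\dom(\ent)$ is fixed, and $\mu_t=\rho_t\leb^n$ is given by~\eqref{eq:convolution}.

\subsection{The heat flow is a gradient flow of the entropy}

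We have to compare the dissipation, the speed and the slope with $\F(\mu_t)$. We begin with the first two. The bound on the speed is often called Kuwada's lemma~\cite{GKO13}. We obtain it by the method of characteristics, as in~\cite{AGS08}*{Section~8.1}.

\begin{proposition}[Dissipation and speed]\label{prop:heat}
For $0\le s<t$,
\begin{equation}\label{eq:heat}
\ent(\mu_t)+\int_s^t\F(\mu_r)\,dr\le\ent(\mu_s),\qquad
\W(\mu_s,\mu_t)\le\int_s^t\sqrt{\F(\mu_r)}\,dr<+\infty.
\end{equation}
\end{proposition}

\begin{proof}
Apply~\eqref{eq:local_dissipation} with $u=\rho$ and $H=H_k$, and let $k\to\infty$. The last term there is $O(k^{-2}\log k)$. So the first inequality follows from~\eqref{eq:truncation}, \eqref{eq:ent_limit}, \eqref{eq:fisher_smooth} and Fatou's lemma. In particular $\int_0^t\F(\mu_r)\,dr<+\infty$.

For the second inequality we may assume $s>0$, by~\eqref{eq:continuity_at_0}. The smooth horizontal field $v_r=-\nabla\log\rho_r$ satisfies $\de_r\rho_r+\diverg(\rho_rv_r)=0$ and $\|v_r\|_{L^2(\mu_r)}^2=\F(\mu_r)$. Let $\Phi_r(x)$, $s\le r<\tau(x)$, be its maximal integral curve with $\Phi_s(x)=x$. On the open set $\{\tau>r\}$ the map $\Phi_r$ is injective, and Liouville's formula gives $\rho_r(\Phi_r)\det D\Phi_r=\rho_s$. Hence
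\begin{equation}\label{eq:pushforward}
(\Phi_r)_\#\big(\mu_s|_{\{\tau>r\}}\big)\le\mu_r.
\end{equation}
Let $\lambda(x)=\int_s^{\min\{t,\tau(x)\}}|v_r(\Phi_r(x))|\,dr$ be the length of the trajectory. By Minkowski's inequality and~\eqref{eq:pushforward},
\[
\|\lambda\|_{L^2(\mu_s)}\le\int_s^t\sqrt{\F(\mu_r)}\,dr<+\infty.
\]
If $\lambda(x)<+\infty$, the trajectory stays in the compact ball $B(x,\lambda(x))$ up to time $\min\{t,\tau(x)\}$, and therefore $\tau(x)>t$. This happens for $\mu_s$-a.e.~$x$. So for $r=t$ both sides of~\eqref{eq:pushforward} are probability measures, and they coincide. As $\dd(x,\Phi_t(x))\le\lambda(x)$, we conclude that $\W(\mu_s,\mu_t)\le\|\lambda\|_{L^2(\mu_s)}$.
\end{proof}

To estimate the slope, we first verify~\eqref{eq:one_sided} for the logarithm of the heat kernel. The proof starts with Glaeser's classical argument~\cite{Gl63} on the square root of a non-negative function.

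\begin{lemma}\label{lem:kernel}
Fix $t>0$ and write $\h=\h_t$. There are $C\ge0$ and a continuous $g\ge0$ with $\int g^2\h\,dx<+\infty$ such that $\phi=\log\h$ satisfies~\eqref{eq:one_sided}.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:kernel}, there is a function $L(x)=Ae^{-b|x|^2}$, with $A,b>0$, such that
\[
\h+|X^2\h|\le L(x)^2\qquad\text{on }B(x,2)
\]
for every $x\in\G$ and every unit vector $X$ of the first layer. For $y\in B(x,1)$ and $|s|\le1$, Taylor's formula gives
\[
0<\h(y\exp(sX))\le\h(y)+s\,X\h(y)+\tfrac12s^2L(x)^2.
\]
Choosing $s=\pm\sqrt{\h(y)}/L(x)$, we get $|X\h(y)|\le\frac32L(x)\sqrt{\h(y)}$. Thus
\begin{equation}\label{eq:glaeser}
|\nabla\sqrt\h|\le L(x)\qquad\text{on }B(x,1).
\end{equation}

Now let $x,y\in\G$ be arbitrary and put $a=L(x)\,\dd(x,y)/\sqrt{\h(x)}$. Note that $\dd(x,y)\le a$. If $a\le1/2$, then~\eqref{eq:mean_value} and~\eqref{eq:glaeser} give $\sqrt{\h(y)}\ge(1-a)\sqrt{\h(x)}$, whence
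\[
\log\h(x)-\log\h(y)\le-2\log(1-a)\le4a.
\]
If $a>1/2$, we use that $\h$ is bounded and has a Gaussian lower bound. For some constant $C_1\ge1$,
\[
\log\h(x)-\log\h(y)\le C_1(1+|y|^2)\le4C_1(1+|x|^2)\,a+2C_1\dd(x,y)^2.
\]
In both cases~\eqref{eq:one_sided} holds with $C=2C_1$ and $g(x)=4C_1(1+|x|^2)L(x)/\sqrt{\h(x)}$. Finally, $g^2\h=16C_1^2(1+|x|^2)^2L^2$ is integrable.
\end{proof}

\begin{proposition}[Slope]\label{prop:slope}
For every $t>0$ we have $|\D^-\ent|^2(\mu_t)=\F(\mu_t)$.
\end{proposition}

\begin{proof}
Let $\h$, $g$ and $C$ be as in Lemma~\ref{lem:kernel}. For $x\in\G$, define a probability measure $p_x$ and a number $\bar g(x)\in[0,+\infty]$ by
\[
dp_x(z)=\frac{\h(z^{-1}x)}{\rho_t(x)}\,d\mu_0(z),\qquad\bar g(x)=\int g(z^{-1}x)\,dp_x(z).
\]
By Jensen's inequality and Fubini's theorem,
\[
\int\bar g^2\,d\mu_t\le\iint(g^2\h)(z^{-1}x)\,dx\,d\mu_0(z)=\int g^2\h\,dx<+\infty.
\]
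Since $\dd(z^{-1}x,z^{-1}y)=\dd(x,y)$, Lemma~\ref{lem:kernel} and Jensen's inequality for the exponential give, for $x\ne y$,
\[
\frac{\rho_t(y)}{\rho_t(x)}=\int\frac{\h(z^{-1}y)}{\h(z^{-1}x)}\,dp_x(z)\ge\exp\big(-\bar g(x)\,\dd(x,y)-C\,\dd(x,y)^2\big).
\]
So Lemma~\ref{lem:linear} applies to $\phi=\log\rho_t$ at~$\mu_t$. If $\nu=f\leb^n\in\dom(\ent)$, integrating $f\log f-f\log\rho_t\ge f-\rho_t$ shows that $\ent(\nu)\ge\int\phi\,d\nu$. Therefore
\[
\ent(\mu_t)-\ent(\nu)\le\int\phi\,d\mu_t-\int\phi\,d\nu\le\big(\sqrt{\F(\mu_t)}+o(1)\big)\,\W(\mu_t,\nu)
\]
as $\nu\to\mu_t$. This proves $|\D^-\ent|^2(\mu_t)\le\F(\mu_t)$. The reverse inequality is Lemma~\ref{lem:fisher_le_slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, ``if'' part]
By the second inequality in~\eqref{eq:heat}, the curve $(\mu_t)$ is locally absolutely continuous on $[0,+\infty)$, with $|\dot\mu_t|^2\le\F(\mu_t)$ for a.e.~$t$. By Proposition~\ref{prop:slope} and the first inequality in~\eqref{eq:heat},
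\[
\frac12\int_s^t\big(|\dot\mu_r|^2+|\D^-\ent|^2(\mu_r)\big)\,dr\le\int_s^t\F(\mu_r)\,dr\le\ent(\mu_s)-\ent(\mu_t)
\]
for $0\le s\le t$, as required by Definition~\ref{def:GF}.
\end{proof}

\subsection{Every gradient flow of the entropy is the heat flow}

We conclude with the averaging argument of~\cite{G10}.

\begin{proof}[Proof of Theorem~\ref{th:main}, ``only if'' part]
Let $(\nu_t)_{t\ge0}$ be a gradient flow of $\ent$ starting from~$\mu_0$, and fix $T>0$. We must show that $\nu_T=\mu_T$. Both $(\mu_t)$ and $(\nu_t)$ are gradient flows, so they take values in $\dom(\ent)$. By Definition~\ref{def:GF} and Lemma~\ref{lem:fisher_le_slope},
\[
\mathcal A_T(\mu)\le\ent(\mu_0)-\ent(\mu_T),\qquad\mathcal A_T(\nu)\le\ent(\mu_0)-\ent(\nu_T).
\]
The curve $\sigma_t=\frac12(\mu_t+\nu_t)$ starts from $\mu_0$ and also takes values in $\dom(\ent)$. By the convexity of~$\W^2$ it is absolutely continuous on $[0,T]$, with $|\dot\sigma_t|^2\le\frac12(|\dot\mu_t|^2+|\dot\nu_t|^2)$ for a.e.~$t$. Since $\F$ is convex as well, Proposition~\ref{prop:upper_gradient} gives
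\begin{align*}
\ent(\mu_0)-\ent(\sigma_T)\le\mathcal A_T(\sigma)&\le\frac{\mathcal A_T(\mu)+\mathcal A_T(\nu)}2\\
&\le\ent(\mu_0)-\frac{\ent(\mu_T)+\ent(\nu_T)}2.
\end{align*}
Thus $\ent(\sigma_T)\ge\frac12(\ent(\mu_T)+\ent(\nu_T))$, and strict convexity forces $\nu_T=\mu_T$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:upper_gradient} on $[s,t]$, combined with $|\dot\mu_r|^2\le\F(\mu_r)$, shows that the first inequality in~\eqref{eq:heat} is an equality. Hence the entropy is locally absolutely continuous on $[0,+\infty)$ along the flow, and
\[
-\frac{d}{dt}\ent(\mu_t)=|\dot\mu_t|^2=|\D^-\ent|^2(\mu_t)=\F(\mu_t)\qquad\text{for a.e. }t>0.
\]
\end{remark}

\begin{bibdiv}
\begin{biblist}

\bib{AES16}{article}{
   author={Ambrosio, Luigi},
   author={Erbar, Matthias},
   author={Savar\'e, Giuseppe},
   title={Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces},
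   journal={Nonlinear Anal.},
   volume={137},
   date={2016},
   pages={77--134},
}

\bib{AGS08}{book}{
   author={Ambrosio, Luigi},
   author={Gigli, Nicola},
   author={Savar\'e, Giuseppe},
   title={Gradient flows in metric spaces and in the space of probability measures},
   edition={2},
   publisher={Birkh\"auser, Basel},
   date={2008},
}

\bib{AGS14}{article}{
   author={Ambrosio, Luigi},
   author={Gigli, Nicola},
   author={Savar\'e, Giuseppe},
   title={Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below},
   journal={Invent. Math.},
   volume={195},
   date={2014},
   pages={289--391},
}

\bib{AS20}{article}{
   author={Ambrosio, Luigi},
   author={Stefani, Giorgio},
   title={Heat and entropy flows in Carnot groups},
   journal={Rev. Mat. Iberoam.},
   volume={36},
   date={2020},
   pages={257--290},
   note={Numbering as in arXiv:1801.01300},
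}

\bib{BLU07}{book}{
   author={Bonfiglioli, A.},
   author={Lanconelli, E.},
   author={Uguzzoni, F.},
   title={Stratified Lie groups and potential theory for their sub-Laplacians},
   publisher={Springer, Berlin},
   date={2007},
}

\bib{E10}{article}{
   author={Erbar, Matthias},
   title={The heat equation on manifolds as a gradient flow in the Wasserstein space},
   journal={Ann. Inst. Henri Poincar\'e Probab. Stat.},
   volume={46},
   date={2010},
   pages={1--23},
}

\bib{G10}{article}{
   author={Gigli, Nicola},
   title={On the heat flow on metric measure spaces: existence, uniqueness and stability},
   journal={Calc. Var. Partial Differential Equations},
   volume={39},
   date={2010},
   pages={101--120},
}

\bib{GKO13}{article}{
   author={Gigli, Nicola},
   author={Kuwada, Kazumasa},
   author={Ohta, Shin-ichi},
   title={Heat flow on Alexandrov spaces},
   journal={Comm. Pure Appl. Math.},
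   volume={66},
   date={2013},
   pages={307--331},
}

\bib{Gl63}{article}{
   author={Glaeser, Georges},
   title={Racine carr\'ee d'une fonction diff\'erentiable},
   journal={Ann. Inst. Fourier (Grenoble)},
   volume={13},
   date={1963},
   number={2},
   pages={203--210},
}

\bib{JKO98}{article}{
   author={Jordan, Richard},
   author={Kinderlehrer, David},
   author={Otto, Felix},
   title={The variational formulation of the Fokker--Planck equation},
   journal={SIAM J. Math. Anal.},
   volume={29},
   date={1998},
   pages={1--17},
}

\bib{J09}{article}{
   author={Juillet, Nicolas},
   title={Geometric inequalities and generalized Ricci bounds in the Heisenberg group},
   journal={Int. Math. Res. Not. IMRN},
   date={2009},
   number={13},
   pages={2347--2373},
}

\bib{J14}{article}{
   author={Juillet, Nicolas},
   title={Diffusion by optimal transport in Heisenberg groups},
   journal={Calc. Var. Partial Differential Equations},
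   volume={50},
   date={2014},
   pages={693--721},
}

\bib{O01}{article}{
   author={Otto, Felix},
   title={The geometry of dissipative evolution equations: the porous medium equation},
   journal={Comm. Partial Differential Equations},
   volume={26},
   date={2001},
   pages={101--174},
}

\bib{S22}{article}{
   author={Stefani, Giorgio},
   title={Generalized Bakry--\'Emery curvature condition and equivalent entropic inequalities in groups},
   journal={J. Geom. Anal.},
   volume={32},
   date={2022},
   note={arXiv:2008.13731},
}

\bib{VSC92}{book}{
   author={Varopoulos, N. Th.},
   author={Saloff-Coste, L.},
   author={Coulhon, T.},
   title={Analysis and geometry on groups},
   series={Cambridge Tracts in Mathematics},
   volume={100},
   publisher={Cambridge University Press, Cambridge},
   date={1992},
}

\end{biblist}
\end{bibdiv}

\end{document}
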